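\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of the Ergodic Decomposition\\ of the Inverse Wishart Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis determined how the inverse Wishart measure on infinite positive-definite matrices
splits into ergodic components. We give a short proof of his theorem, for all $\nu>-1$. The
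main step, that the parameter $\gamma_1$ is the sum of the $\alpha$ parameters, follows by
bounding their difference by the smallest eigenvalue of a finite corner. The proof needs
neither the ergodic method nor uniform integral estimates on correlation kernels.

\medskip\noindent
\emph{Key words:} infinite random matrices; ergodic measures; inverse Wishart measures;
Bessel point process

\noindent
\emph{Mathematics Subject Classification:} 60B15; 60G55
\end{abstract}

\section{Introduction}

\subsection{Informal introduction and earlier work}

By results of Pickrell \cite{Pickrell} and of Olshanski and Vershik \cite{OV}, an ergodic
unitarily invariant measure on infinite Hermitian matrices is specified by two sequences
$\alpha^+,\alpha^-$ and two numbers $\gamma_1,\gamma_2$. Every invariant probability measure is
a mixture of ergodic ones, and one may ask for the mixing measure in concrete examples.
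Borodin and Olshanski \cite{BO} posed this problem for the Hua--Pickrell measures, and Qiu
\cite{Qiu} continued their analysis. Bufetov \cite{Bufetov} treated the Pickrell measures on
square complex matrices. In these works the $\alpha$'s come from a scaling limit of a
determinantal process. The remaining parameters are invisible in that limit and need a separate
argument.

For the inverse Wishart measures the problem was solved by Assiotis \cite{Assiotis}. The
$\alpha^+$'s are, up to a constant, the reciprocals of the points of the Bessel process, while
$\alpha^-=0$, $\gamma_2=0$ and $\gamma_1=\sum_k\alpha_k^+$. The resulting law is the
equilibrium measure of the infinite-dimensional diffusion of \cite{AM}, and a general $\beta$
version of the setting is developed in \cite{AN}. The proof in \cite{Assiotis} starts from the
ergodic method of \cite{OV,BO}. Its core is an integral estimate on the Laguerre kernel,
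uniform in the matrix size and obtained separately for $\nu>0$, $\nu=0$ and $\nu<0$. Two
limiting arguments then convert this estimate into the statements on $\gamma_2$ and $\gamma_1$.
One could replace the estimate by the Hilbert--Schmidt convergence of inverse bidiagonal
models proved by Ram\'{\i}rez and Rider \cite[Section~2]{RR}, but that result rests on a
uniform bound of iterated logarithm type.

The purpose of this paper is to show that positivity makes such estimates unnecessary. An
ergodic positive-definite random matrix has the form
\[
\Delta I+\sum_k\alpha_k^+\xi_k\xi_k^*,\qquad \Delta=\gamma_1-\sum_k\alpha_k^+\ge0,
\]
with independent Gaussian vectors $\xi_k$. So $\Delta$ is a lower bound for the spectrum of
every corner. The smallest eigenvalue of an inverse Wishart matrix of size $N+1$ has mean at
most $2/(\nu+N)$, and therefore $\Delta=0$. The same representation shows, by the law of large
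numbers, that the $\alpha_k^+$ are the limits of the rescaled eigenvalues of the corners.

We have not found this argument for $\Delta=0$ in the literature. Its ingredients are known.
The Gaussian representation is due to Olshanski and Vershik \cite[Corollary~2.7,
Remark~2.10]{OV}. They also state, without proof, the restrictions that positivity places on the
parameters \cite[Remark~2.11]{OV}. The description of a diagonal entry by exponential variables
is in \cite[Remark~2.12]{OV}; see also \cite{AN,AL}. The Schur complement computation of
Section~\ref{sec:consistency} is standard in multivariate statistics
\cite[Section~3.2]{Muirhead}, and \cite[Remark~1.3]{Assiotis} mentions it as a route to
consistency. We prove all of these facts below. Apart from textbook formulae, the only result
we quote is Theorem~\ref{thm:class}, which is needed to state the problem.

\subsection{Ergodic measures on infinite Hermitian matrices}

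Write $H(N)$ for the $N\times N$ Hermitian matrices and $H$ for the infinite ones. The top left
$N\times N$ corner of $X\in H$ is denoted by $X_N$. Let $H_+(N)\subset H(N)$ be the cone of
strictly positive-definite matrices, and let $H_+$ be the set of $X\in H$ with $X_N\in H_+(N)$
for all $N$. A measure on $H$ is \emph{invariant} if it is preserved by conjugation by
$\mathbb U(\infty)=\bigcup_N\mathbb U(N)$.

Let $\Omega$ be the set of $\omega=(\alpha^+,\alpha^-,\gamma_1,\delta)$ such that
$\alpha_1^\pm\ge\alpha_2^\pm\ge\cdots\ge0$, $\gamma_1,\delta\in\mathbb R$ and
\[
\gamma_2:=\delta-\sum_k(\alpha_k^+)^2-\sum_k(\alpha_k^-)^2\ge0 .
\]
For $\omega\in\Omega$ and $x\in\mathbb R$ put
\[
F_\omega(x)=\e^{\ii\gamma_1x-\gamma_2x^2/2}
\prod_{k\ge1}\frac{\e^{-\ii\alpha_k^+x}}{1-\ii\alpha_k^+x}
\prod_{k\ge1}\frac{\e^{\ii\alpha_k^-x}}{1+\ii\alpha_k^-x}.
\]

\begin{Theorem}[\cite{Pickrell,OV} and {\cite[Proposition~4.4]{BO}}]\label{thm:class}
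The ergodic invariant probability measures on $H$ are the measures $M_\omega$,
$\omega\in\Omega$, where $M_\omega$ is the invariant measure under which the diagonal entries
are independent with characteristic function $F_\omega$. For every invariant probability
measure $\mathfrak M$ there is a unique probability measure $\mathfrak m$ on $\Omega$, its
spectral measure, such that $\mathfrak M(B)=\int_\Omega M_\omega(B)\,\mathfrak m(\dd\omega)$
for all Borel sets $B\subset H$.
\end{Theorem}

The joint law of the diagonal entries does determine an invariant probability measure.
Indeed, $\E\,\e^{\ii\Tr(TX_N)}$ is unchanged when $T\in H(N)$ is diagonalised.

\subsection{The inverse Wishart measures}

Fix $\nu>-1$ throughout. With $\dd X$ denoting Lebesgue measure on $H(N)$, the inverse Wishart
probability measure is
\begin{equation}\label{eq:IW}
\mathsf M^{(\nu),N}(\dd X)=\mathrm{const}_{\nu,N}\,(\det X)^{-\nu-2N}\e^{-2\Tr X^{-1}}
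\mathbf 1_{\{X\in H_+(N)\}}\,\dd X .
\end{equation}
These measures are unitarily invariant, and they are consistent under taking corners
(Proposition~\ref{prop:schur}). Kolmogorov's theorem therefore gives an invariant probability
measure $\mathsf M^{(\nu)}$ on $H$ under which $X_N$ has law $\mathsf M^{(\nu),N}$. It satisfies
$\mathsf M^{(\nu)}(H_+)=1$. We write $\mathfrak m^{(\nu)}$ for its spectral measure.

\subsection{The ergodic decomposition of $\mathsf M^{(\nu)}$}

\begin{Definition}
Let $\Omega_0^+$ be the set of $\omega\in\Omega$ for which
\[
\alpha_k^-=0\ \text{ and }\ \alpha_k^+>0\ \text{ for all }k,\qquad
\gamma_2=0,\qquad \gamma_1=\sum_k\alpha_k^+<\infty .
\]
\end{Definition}

For a kernel $K$ on $(0,\infty)$ we write $\mathbb P_K$ for the determinantal point process
whose correlation functions with respect to Lebesgue measure are $\det[K(x_i,x_j)]_{i,j=1}^n$.

\begin{Definition}
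The Bessel point process is $\mathbb P_{\mathbb J_\nu}$, where
\[
\mathbb J_\nu(x,y)=\frac{\sqrt x\,J_{\nu+1}(\sqrt x)J_\nu(\sqrt y)
-\sqrt y\,J_{\nu+1}(\sqrt y)J_\nu(\sqrt x)}{2(x-y)}
\]
is extended to the diagonal by continuity, and $J_\nu$ is the Bessel function of the first kind.
\end{Definition}

\begin{Theorem}[Assiotis {\cite[Theorem~1.6]{Assiotis}}]\label{thm:main}
For every $\nu>-1$ we have $\mathfrak m^{(\nu)}(\Omega_0^+)=1$. Under $\mathfrak m^{(\nu)}$, the
point configuration $\{\alpha_k^+\}_{k\ge1}$ in $(0,\infty)$ has law
$\mathbb P_{K_\infty^\nu}$, where
\[
K_\infty^\nu(x,y)=\frac8{xy}\,\mathbb J_\nu\!\left(\frac8x,\frac8y\right).
\]
\end{Theorem}

\subsection{Organisation of the paper}

Section~\ref{sec:consistency} obtains consistency and the bound on the smallest eigenvalue from
one change of variables. Section~\ref{sec:positive} describes the ergodic measures carried by
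$H_+$, which disposes of $\alpha^-$ and $\gamma_2$. Section~\ref{sec:gamma1} combines the two
to find $\gamma_1$. Section~\ref{sec:alpha} deals with $\alpha^+$, and Section~\ref{sec:proof}
concludes.

\section{Consistency and the smallest eigenvalue}\label{sec:consistency}

\begin{Proposition}\label{prop:schur}
Let $N\ge1$ and let $X$ have law $\mathsf M^{(\nu),N+1}$. Then the top left $N\times N$ corner
of $X$ has law $\mathsf M^{(\nu),N}$, and the smallest eigenvalue of $X$ satisfies
\[
\E\,\lambda_{\min}(X)\le\frac2{\nu+N}.
\]
\end{Proposition}

\begin{proof}
Each $X\in H_+(N+1)$ can be written in exactly one way as
\[
X=\begin{pmatrix}I&0\\z^*&1\end{pmatrix}
\begin{pmatrix}A&0\\0&s\end{pmatrix}
\begin{pmatrix}I&z\\0&1\end{pmatrix}
=\begin{pmatrix}A&Az\\z^*A&s+z^*Az\end{pmatrix},
\]
and $(A,z,s)$ ranges over $H_+(N)\times\mathbb C^N\times(0,\infty)$. From the two expressions,
\[
\det X=s\det A,\qquad \Tr X^{-1}=\Tr A^{-1}+\frac{1+|z|^2}{s},\qquad
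\dd X=(\det A)^2\,\dd A\,\dd z\,\dd s .
\]
Substitute these in \eqref{eq:IW} and integrate out $z$, using
$\int_{\mathbb C^N}\e^{-2|z|^2/s}\dd z=(\pi s/2)^N$. The density of $(A,s)$ is then
proportional to
\[
(\det A)^{-\nu-2N}\e^{-2\Tr A^{-1}}\cdot s^{-\nu-N-2}\e^{-2/s}.
\]
So $A$ has law $\mathsf M^{(\nu),N}$, and $2/s$ is a gamma variable with shape $\nu+N+1$. In
particular $\E\,s=2/(\nu+N)$. Finally, the vector $v=\binom{-z}{1}$ has $|v|\ge1$ and
$v^*Xv=s$, whence $\lambda_{\min}(X)\le s$.
\end{proof}

\section{The parameters $\alpha^-$ and $\gamma_2$}\label{sec:positive}

Let $(\xi_{kj})_{k,j\ge1}$ be independent standard complex Gaussian variables, so that each
$|\xi_{kj}|^2$ is exponential with mean one. Let $\xi_k$ be the infinite column vector
$(\xi_{kj})_{j\ge1}$.

\begin{Proposition}\label{prop:positive}
Suppose that $M_\omega(H_+)=1$. Then $\alpha^-=0$, $\gamma_2=0$ and
$\Delta(\omega):=\gamma_1-\sum_k\alpha_k^+\ge0$. Moreover, $M_\omega$ is the law of
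\begin{equation}\label{eq:model}
\Delta(\omega)I+\sum_{k\ge1}\alpha_k^+\xi_k\xi_k^* .
\end{equation}
\end{Proposition}

\begin{proof}
Take independent variables $Z,E_1,E_1',E_2,E_2',\dots$, with $Z$ standard real Gaussian and the
others exponential with mean one. The series in
\[
\gamma_1+\sqrt{\gamma_2}\,Z+\sum_k\alpha_k^+(E_k-1)-\sum_k\alpha_k^-(E_k'-1)
\]
converge in $L^2$, and this variable has characteristic function $F_\omega$. It thus has the law
of $X_{11}$ under $M_\omega$, and so is nonnegative almost surely. The same holds for its
conditional expectation given $Z,E_1',E_1,\dots,E_n$:
\[
\gamma_1+\sqrt{\gamma_2}\,Z+\sum_{k\le n}\alpha_k^+(E_k-1)-\alpha_1^-(E_1'-1)\ge0 .
\]
By continuity, this inequality holds at every point of the support
$\mathbb R\times[0,\infty)^{n+1}$ of these variables. Letting $Z\to-\infty$ gives $\gamma_2=0$.
Letting $E_1'\to\infty$ gives $\alpha_1^-=0$, hence $\alpha^-=0$. Setting $E_1=\dots=E_n=0$ then
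gives $\sum_{k\le n}\alpha_k^+\le\gamma_1$ for all $n$.

It follows that $F_\omega(x)=\e^{\ii\Delta(\omega)x}\prod_k(1-\ii\alpha_k^+x)^{-1}$. Since
$\sum_k\alpha_k^+<\infty$, each entry of \eqref{eq:model} converges absolutely almost surely.
The law of this matrix is invariant, because the law of each $\xi_k$ is preserved by
$\mathbb U(\infty)$. Its diagonal entries $\Delta(\omega)+\sum_k\alpha_k^+|\xi_{kj}|^2$ are
independent with characteristic function $F_\omega$. So its law is $M_\omega$.
\end{proof}

\section{The parameter $\gamma_1$}\label{sec:gamma1}

\begin{Proposition}\label{prop:gamma1}
We have $\mathfrak m^{(\nu)}(\Omega_0^+)=1$.
\end{Proposition}

\begin{proof}
Since $\int M_\omega(H_+)\,\mathfrak m^{(\nu)}(\dd\omega)=\mathsf M^{(\nu)}(H_+)=1$,
Proposition~\ref{prop:positive} applies to $\mathfrak m^{(\nu)}$-almost every $\omega$. For such
$\omega$, the representation \eqref{eq:model} shows that
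$\lambda_{\min}(X_{N+1})\ge\Delta(\omega)$ for $M_\omega$-almost every $X$. Integrating and
using Proposition~\ref{prop:schur}, we get for every $N\ge1$
\[
0\le\int_\Omega\Delta(\omega)\,\mathfrak m^{(\nu)}(\dd\omega)
\le\int_H\lambda_{\min}(X_{N+1})\,\mathsf M^{(\nu)}(\dd X)\le\frac2{\nu+N}.
\]
Hence $\Delta=0$, that is $\gamma_1=\sum_k\alpha_k^+$, almost everywhere.

If $\Delta(\omega)=0$ and $\alpha_k^+=0$ for some $k$, then the $k\times k$ corner of
\eqref{eq:model} has rank at most $k-1$. This is incompatible with $M_\omega(H_+)=1$. So almost
surely all the $\alpha_k^+$ are positive.
\end{proof}

\begin{Remark}
The bound used here is sharp in the limit. Under the hypothesis of
Proposition~\ref{prop:positive} we have
$\Delta(\omega)\le\lambda_{\min}(X_N)\le\min_{j\le N}X_{jj}$, and the $X_{jj}$ are independent
and identically distributed with essential infimum $\Delta(\omega)$. Thus
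$\lambda_{\min}(X_N)\to\Delta(\omega)$ almost surely. Consequently, for any invariant
probability measure on $H_+$, the identity $\gamma_1=\sum_k\alpha_k^+$ holds almost everywhere
if and only if $\lambda_{\min}(X_N)\to0$ almost surely.
\end{Remark}

\section{The $\alpha^+$ parameters}\label{sec:alpha}

For a nonnegative matrix or compact operator $S$, let $\lambda_1(S)\ge\lambda_2(S)\ge\cdots$ be
its positive eigenvalues, counted with multiplicity and followed by zeros if there are finitely
many. The Laplace functional of a point process $\mathfrak X$ on $(0,\infty)$ is
$\E\exp(-\sum_{x\in\mathfrak X}\phi(x))$, for nonnegative $\phi\in C_c((0,\infty))$. It
determines the law of $\mathfrak X$, and convergence in distribution of point processes is
equivalent to convergence of their Laplace functionals.

\subsection{A law of large numbers}

The next statement is a weak form of the convergence in \cite[Section~5]{BO}. In our situation
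it reduces to a variance computation.

\begin{Proposition}\label{prop:lln}
As $N\to\infty$, the configuration $\{\lambda_k(X_N)/N\}_{k\le N}$ under $\mathsf M^{(\nu)}$
converges in distribution to the configuration $\{\alpha_k^+\}_{k\ge1}$ under
$\mathfrak m^{(\nu)}$.
\end{Proposition}

\begin{proof}
Fix $\omega\in\Omega_0^+$. Let $X=\sum_k\alpha_k^+\xi_k\xi_k^*$, which has law $M_\omega$ by
the last paragraph of the proof of Proposition~\ref{prop:positive}. Then $X_N/N=B^*B$, where
$B\colon\mathbb C^N\to\ell^2$ has entries $B_{kj}=(\alpha_k^+/N)^{1/2}\,\overline{\xi_{kj}}$.
The operator $BB^*$ has the same positive eigenvalues as $B^*B$. Its $(k,l)$ entry
\[
(\alpha_k^+\alpha_l^+)^{1/2}\cdot\frac1N\sum_{j\le N}\overline{\xi_{kj}}\,\xi_{lj}
\]
has mean $\alpha_k^+\mathbf 1_{\{k=l\}}$ and variance $\alpha_k^+\alpha_l^+/N$. Put
$D=\operatorname{diag}(\alpha_1^+,\alpha_2^+,\dots)$. By the min-max principle,
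$|\lambda_k(BB^*)-\lambda_k(D)|$ is at most the operator norm of $BB^*-D$, and hence at most its
Hilbert--Schmidt norm. Therefore
\[
\E\sup_k\left|\frac{\lambda_k(X_N)}N-\alpha_k^+\right|^2
\le\E\,\|BB^*-D\|_{\mathrm{HS}}^2=\frac{\gamma_1^2}{N}.
\]
Let $\phi\in C_c((0,\infty))$ be nonnegative and zero on $(0,2\epsilon]$, and set $\phi(0)=0$.
When the supremum above is less than $\epsilon$, only the finitely many $k$ with
$\alpha_k^+>\epsilon$ contribute to $\sum_k\phi(\lambda_k(X_N)/N)$. So this sum converges in
probability to $\sum_k\phi(\alpha_k^+)$, and
\[
\int_H\e^{-\sum_k\phi(\lambda_k(X_N)/N)}M_\omega(\dd X)\longrightarrow
\e^{-\sum_k\phi(\alpha_k^+)} .
\]
Now integrate against $\mathfrak m^{(\nu)}$, using Proposition~\ref{prop:gamma1} and bounded
convergence.
\end{proof}

\subsection{The hard edge limit}

The following lemma is the classical origin of the Bessel process \cite{Forrester,TW}, and is
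also used in \cite{Assiotis}. We include the usual proof for completeness.

\begin{Lemma}\label{lem:hard}
Let $y_1,\dots,y_N>0$ have joint density proportional to
\begin{equation}\label{eq:LUE}
\prod_{i<j}(y_i-y_j)^2\prod_jy_j^\nu\e^{-y_j}.
\end{equation}
Then $\{4Ny_j\}_{j\le N}$ converges in distribution to $\mathbb P_{\mathbb J_\nu}$ as
$N\to\infty$.
\end{Lemma}

\begin{proof}
Let $L_n^a$ be the Laguerre polynomials, normalised as in \cite[Section~5.1]{Szego}. The
orthogonal polynomial ensemble \eqref{eq:LUE} is determinantal \cite[Chapter~5]{ForresterBook}.
By the Christoffel--Darboux formula and the identity
$NL_N^\nu(u)=(N+\nu)L_{N-1}^\nu(u)-uL_{N-1}^{\nu+1}(u)$, the points $4Ny_j$ have kernel
\[
\frac{\Gamma(N)}{\Gamma(N+\nu)}\,(uv)^{\nu/2}\e^{-(u+v)/2}\,
\frac{uL_{N-1}^{\nu+1}(u)L_{N-1}^\nu(v)-vL_{N-1}^{\nu+1}(v)L_{N-1}^\nu(u)}{x-y},
\]
where $u=x/(4N)$ and $v=y/(4N)$. We have $\Gamma(N)/\Gamma(N+\nu)\sim N^{-\nu}$. The
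Mehler--Heine formula \cite[Theorem~8.1.3]{Szego}, which is a termwise limit of power series,
states that
\[
N^{-a}L_{N-1}^a\big(x/(4N)\big)\longrightarrow2^ax^{-a/2}J_a(\sqrt x)
\]
locally uniformly in $x\in\mathbb C$. Hence the kernel converges to $\mathbb J_\nu$ uniformly on
compact subsets of $(0,\infty)^2$, with Cauchy's formula covering the diagonal.

The Laplace functional of $\mathbb P_K$ equals
\[
\sum_{n\ge0}\frac1{n!}\int\det[K(x_i,x_j)]_{i,j=1}^n
\prod_{i=1}^n\big(\e^{-\phi(x_i)}-1\big)\,\dd x_1\cdots\dd x_n .
\]
For the kernels above, Hadamard's inequality bounds the $n$th term by $C^nn^{n/2}/n!$, with $C$
independent of $N$. So we may pass to the limit term by term.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:gamma1}. For the second, Weyl's integration
formula and \eqref{eq:IW} show that the eigenvalues of $X_N$ under $\mathsf M^{(\nu)}$ have
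density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_jx_j^{-\nu-2N}\e^{-2/x_j}$. Hence the
points $y_j=2/\lambda_j(X_N)$, taken in random order, have density \eqref{eq:LUE}, and
\[
\frac{\lambda_j(X_N)}N=\frac8{4Ny_j}.
\]
The map $g(x)=8/x$ is a diffeomorphism of $(0,\infty)$ equal to its own inverse. Comparing
Proposition~\ref{prop:lln} with Lemma~\ref{lem:hard}, we see that the law of $\{\alpha_k^+\}$
is the image of $\mathbb P_{\mathbb J_\nu}$ under $g$. By a change of variables in the
correlation functions, this image is determinantal with kernel
$|g'(x)g'(y)|^{1/2}\,\mathbb J_\nu(g(x),g(y))=K_\infty^\nu(x,y)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Assiotis}
Assiotis T., Ergodic decomposition for inverse Wishart measures on infinite positive-definite
matrices, \emph{SIGMA} \textbf{15} (2019), 067, 24 pages, arXiv:1901.03117.

\bibitem{AL}
Assiotis T., Li F., On some stochastic evolutions on Laguerre--P\'olya functions,
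arXiv:2611.08073.

\bibitem{AM}
Assiotis T., Mirsajjadi Z.S., ISDE with logarithmic interaction and characteristic polynomials,
arXiv:2408.00717.

\bibitem{AN}
Assiotis T., Najnudel J., The boundary of the orbital beta process, \emph{Mosc. Math. J.}
\textbf{21} (2021), 659--694, arXiv:1905.08684.

\bibitem{BO}
Borodin A., Olshanski G., Infinite random matrices and ergodic measures, \emph{Comm. Math.
Phys.} \textbf{223} (2001), 87--123, arXiv:math-ph/0010015.

\bibitem{Bufetov}
Bufetov A.I., Infinite determinantal measures and the ergodic decomposition of infinite
Pickrell measures, Part~I, \emph{Izv. Math.} \textbf{79} (2015), 1111--1156, arXiv:1312.3161;
Part~III, arXiv:1610.04646.

\bibitem{Forrester}
Forrester P.J., The spectrum edge of random matrix ensembles, \emph{Nuclear Phys. B}
\textbf{402} (1993), 709--728.

\bibitem{ForresterBook}
Forrester P.J., \emph{Log-gases and random matrices}, Princeton University Press, Princeton,
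2010.

\bibitem{Muirhead}
Muirhead R.J., \emph{Aspects of multivariate statistical theory}, Wiley, New York, 1982.

\bibitem{OV}
Olshanski G., Vershik A., Ergodic unitarily invariant measures on the space of infinite
Hermitian matrices, in \emph{Contemporary Mathematical Physics}, Amer. Math. Soc. Transl.
Ser.~2, Vol.~175, 1996, 137--175, arXiv:math/9601215.

\bibitem{Pickrell}
Pickrell D., Mackey analysis of infinite classical motion groups, \emph{Pacific J. Math.}
\textbf{150} (1991), 139--166.

\bibitem{Qiu}
Qiu Y., Infinite random matrices and ergodic decomposition of finite and infinite
Hua--Pickrell measures, \emph{Adv. Math.} \textbf{308} (2017), 1209--1268, arXiv:1410.1167.

\bibitem{RR}
Ram\'{\i}rez J.A., Rider B., Diffusion at the random matrix hard edge, \emph{Comm. Math. Phys.}
\textbf{288} (2009), 887--906, arXiv:0803.2043.

\bibitem{Szego}
Szeg\H{o} G., \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

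\bibitem{TW}
Tracy C.A., Widom H., Level spacing distributions and the Bessel kernel, \emph{Comm. Math.
Phys.} \textbf{161} (1994), 289--309.

\end{thebibliography}

\end{document}
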